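\documentclass[12pt]{amsart}
\usepackage{amscd,fullpage,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}{\rm P}}
\newcommand{\RP}{\mathbb{R}{\rm P}}
\newcommand{\MU}{{\rm MU}}
\newcommand{\BP}{{\rm BP}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ser}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title{Bordism of elementary abelian groups at all primes via level structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we split the $\MU$-module spectrum $\MU\wedge B(\Z/p)^n$ into a wedge of suspensions of modules whose homotopy groups are the tensor powers of $\widetilde{\MU}_*(B\Z/p)$. On homotopy groups this extends Hanke's computation for odd primes to $p=2$, as he conjectured. It follows that Landweber's K\"unneth sequence splits, and that products of lens spaces generate, at all primes.

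We also show that neither consequence extends to all finite abelian groups. For odd $p$, products of lens spaces generate the bordism of an abelian $p$-group only if the group is cyclic or elementary abelian. For every $p$ there is a product of three cyclic $p$-groups whose K\"unneth sequence does not split.
\end{abstract}
\maketitle

\section{Overview}

For a finite group $G$, the bordism classes of closed stably complex manifolds with a free $G$-action form the $\MU_*$-module $\MU_*(BG)$. Its study goes back to Conner and Floyd \cite{CF}. When $G$ is abelian one can adjoin one cyclic factor at a time, using Landweber's exact sequence \cite{La}
\begin{multline}\label{Land}
0\to \MU_*(BG)\otimes_{\MU_*}\MU_*(B\Z/q)\to \MU_*(BG\times B\Z/q)\\
\to \Tor_1^{\MU_*}\big(\MU_*(BG),\MU_*(B\Z/q)\big)_{*-1}\to 0 .
\end{multline}
The difficulty lies in the extension problem.

Let $p$ be a prime and $V_n=(\Z/p)^n$. Building on the solution of the Conner-Floyd conjecture \cite{RW,Mi}, Johnson and Wilson \cite{JW} determined $\BP_*(BV_n)$ up to a filtration, and with Yan \cite{JWY} they found its additive structure. Hanke \cite{Ha1} removed the filtration for odd $p$. He deduced that the Brown-Peterson and oriented versions of \eqref{Land} split for $G=V_n$ and $q=p$, and he showed that products of lens spaces generate. His splitting comes from the classes induced from proper subgroups, which form a complement to the image of the iterated cross product. This is false for $p=2$, and he left his structure theorem at that prime as a conjecture \cite[end of Section 2]{Ha1}.

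We prove the conjecture by a different method, which treats all primes alike and splits the spectrum $\MU\wedge BV_n$ itself; see Theorem \ref{main} and Corollary \ref{modules}. Here is a first consequence.

\begin{thm}\label{split}
Let $p$ be any prime, $G=V_n$, and $q\geq2$ any integer. Then the sequence \eqref{Land} splits $\MU_*$-linearly.
\end{thm}

Write $L_q^{2m+1}=S^{2m+1}/(\Z/q)$ for the standard lens space. Following \cite{Ha1}, a \emph{generalized product of lens spaces} over $BG$ is a singular manifold
\[
L_{q_1}^{2m_1+1}\times\dots\times L_{q_k}^{2m_k+1}\longrightarrow B(\Z/q_1\times\dots\times\Z/q_k)\xrightarrow{B\phi}BG ,
\]
where $k\geq0$ and $\phi$ is any homomorphism.

\begin{thm}\label{generated}
For every prime $p$, the $\MU_*$-module $\MU_*(BV_n)$ is generated by generalized products of lens spaces with all $q_i=p$.
\end{thm}

One would most like to have these two theorems for all finite abelian groups. Both are false in that generality.

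\begin{thm}\label{limits}
\begin{enumerate}
\item[(a)] Let $p$ be odd and $G$ a finite abelian $p$-group. Generalized products of lens spaces generate $\MU_*(BG)$ if and only if $G$ is cyclic or elementary abelian. The same holds for $\Omega_*^{SO}(BG)$.
\item[(b)] For every prime $p$, the sequence \eqref{Land} does not split for $G=\Z/p\times\Z/p^7$ and $q=p^4$. For odd $p$ its oriented analogue does not split either.
\end{enumerate}
\end{thm}

The algebra behind our splitting is the factorization of the $p$-series over rings of level structures. It is due to Drinfeld \cite{Dr}, and was applied to group cohomology by Greenlees and Strickland \cite{GS}. The closest source is Strickland \cite{St}, who used these rings to filter the $\BP\ser{m}$-cohomology of $BV_n$. He asked there for a stable splitting generalizing Ossa's theorem on $ku\wedge BV_2$ \cite{Os}, and for a link with the Conner-Floyd conjecture. Our contribution is to realize the factorization by maps of module spectra and to observe that it forces a splitting. The argument does not use the Conner-Floyd conjecture, and yields it as a by-product.

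\section{Complex bordism of elementary abelian groups}\label{results}

We now state the splitting precisely. We work in the homotopy categories of modules over commutative ring spectra \cite{EKMM}. Unless indicated otherwise, smash products of $\MU$-modules are over $\MU$ and tensor products are over $\MU_*$. Put
\[
X=\MU\wedge B\Z/p,\qquad N=\pi_*X=\widetilde{\MU}_*(B\Z/p),\qquad N^k=N^{\otimes k}.
\]
Then $\pi_*X^{\wedge k}=\widetilde{\MU}_*((B\Z/p)^{\wedge k})$, and $\MU\wedge (BV_n)_+$ is a wedge of $\binom nk$ copies of $X^{\wedge k}$ for $0\leq k\leq n$. Let $\Phi_k:N^k\to\pi_*X^{\wedge k}$ be the iterated cross product.

Let $x\in\MU^2(\CP^\infty)$ be the usual orientation and $\beta_m\in\MU_{2m}(\CP^\infty)$ the basis dual to the powers $x^m$. The module $\MU\wedge\CP^\infty$ is free on the $\beta_m$ with $m\geq1$. Let $L_k$ be its summand on the $\beta_m$ with $0<m<p^k$, and let $\pr_k$ be the projection onto $L_k$. In particular $L_0=0$. The map $\pi:B\Z/p\to\CP^\infty$ induced by $\Z/p\subset S^1$ gives
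\[
\lambda_k=\pr_k\circ\,\pi:X\to L_k .
\]
For $S\subset\{1,\dots,n\}$ and $i\notin S$, let $k(i)$ be the number of elements of $S$ that are smaller than $i$. Put $L_S=\bigwedge_{i\notin S}L_{k(i)}$.

\begin{thm}\label{main}
For every prime $p$ there are $\MU$-modules $Y_k$ with $\pi_*Y_k=N^k$, and $\MU$-module maps $\psi_k:X^{\wedge k}\to Y_k$, with the following properties.
\begin{enumerate}
\item[(a)] The map $\Psi_k=(\psi_k)_*$ satisfies $\Psi_k\circ\Phi_k={\rm id}$.
\item[(b)] For each $n$ there is an equivalence of $\MU$-modules
\[
\Gamma_n:X^{\wedge n}\xrightarrow{\ \simeq\ }\bigvee_{S\subset\{1,\dots,n\}}Y_{|S|}\wedge L_S .
\]
Its component at $S$ applies $\psi_{|S|}$ to the factors in $S$ and $\lambda_{k(i)}$ to each factor $i\notin S$.
\end{enumerate}
\end{thm}

Smashing with any $\MU$-module $E$, for instance $\BP\ser m$ or $ku$, gives a splitting of $E\wedge BV_n$. Taking homotopy groups and using Quillen's isomorphism $\BP_*(-)=\BP_*\otimes\MU_*(-)$, we obtain the following.

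\begin{cor}\label{modules}
For every prime $p$, the map $\Gamma_n$ induces an isomorphism of $\MU_*$-modules
\[
\widetilde{\MU}_*\big((B\Z/p)^{\wedge n}\big)\cong\bigoplus_{S\subset\{1,\dots,n\}}N^{|S|}\otimes (L_S)_* .
\]
The same holds with $\BP$ in place of $\MU$.
\end{cor}

The $\BP$-version is the statement of \cite[Theorem 2.2]{Ha1}, with the isomorphism assembled from the retractions $\Psi_k$ by the same recipe. The case $p=2$ is Hanke's conjecture. At that prime Davis \cite{Da} has computed the module structure of $N^k$ modulo a filtration. His introduction refers to $N^k$ as a direct summand, but we know of no earlier proof of this for $k\geq 3$.

The chain model of \cite[Theorem 2.4]{Ha1} extends as well. Let $C$ be the two-term free resolution of $N$ given by \eqref{gysin} below, totally graded, with one generator in each positive degree.

\begin{cor}\label{chain}
For every prime $p$ there is an isomorphism of $\MU_*$-modules $\pi_*X^{\wedge n}\cong H_*(C^{\otimes n})$.
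\end{cor}

Our maps $\psi_k$ involve choices. For odd $p$, Hanke's retractions are canonical and are maps of comodules. The comodule property cannot be had at the prime $2$.

\begin{prop}\label{comodule}
For $p=2$ and $n\geq3$, no retraction of $\Phi_n$ is a map of $\MU_*\MU$-comodules.
\end{prop}

\section{Outline of proof}\label{outline}

We grade homologically, so $x$ has degree $-2$. All ring elements and power series are homogeneous. Write $[q](x)=x\cdot\ser q(x)$ for the $q$-series of the formal group law $F$ of $\MU$. Let $v_k$ be the coefficient of $x^{p^k}$ in $[p](x)$, so that $v_0=p$, and let $I_k=(v_0,\dots,v_{k-1})$. We use the following standard facts (see \cite[Appendix A2]{Ra}): the ring $\MU_*/I_k$ is an integral domain in which $v_k\neq0$, and
\begin{equation}\label{pseries}
[p](x)\equiv v_kx^{p^k}\mod (I_k,x^{p^k+1}).
\end{equation}

Let $A_k$ be the function spectrum of maps from $(\CP^\infty)^k_+$ to $\MU$. It is a commutative $\MU$-algebra with $\pi_*A_k=\MU_*[[x_1,\dots,x_k]]$. Regard $A_{k+1}$ as an $A_k$-algebra by projecting to the first $k$ factors, and write $x=x_{k+1}$. Let $Q_k$ be the cofibre of $A_{k+1}\to A_{k+1}[x^{-1}]$. This is an $A_{k+1}$-module, and as an $A_k$-module it is free on the classes $x^{-m}$, $m\geq1$. Put $Q=Q_0$ and $Q_*=\pi_*Q$.

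For $q\geq2$ consider the cofibre sequence $B\Z/q\to\CP^\infty\to{\rm Th}(\gamma^{\otimes q})$, where $\gamma$ is the line bundle with Euler class $x$, and smash it with $\MU$. Identify the second term with $Q$ by $\beta_m\mapsto x^{-m}$. Identify the third term with $Q$ by the Thom isomorphism and $\beta_{m-1}\mapsto x^{-m}$. The second map is the cap product with $[q](x)$, so on homotopy groups it becomes multiplication by $\ser q(x)$. A map out of a free module is determined by its effect on homotopy groups. Hence $X_q=\MU\wedge B\Z/q$ lies in a fibre sequence of $\MU$-modules
\begin{equation}\label{gysin}
X_q\xrightarrow{\ \pi\ }Q\xrightarrow{\ser q(x)}Q .
\end{equation}
So $N_q=\pi_*X_q$ is the desuspended cokernel of $\ser q(x)$ on $Q_*$. Let $z_m\in N_q$ be the class of $x^{-m-1}$, of degree $2m+1$. The cap product with $x$ sends $z_m$ to $z_{m-1}$, where $z_{-1}=0$. The lens space $L_q^{2m+1}$ is the circle bundle of $\gamma^{\otimes q}$ over $\CP^m$, so it represents $z_m$ up to sign and multiples of lower $z_i$.

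For an $\MU$-module $W$ with $M=\pi_*W$, the sequence \eqref{gysin} gives
\begin{equation}\label{kun}
0\to M\otimes N_q\to\pi_*(W\wedge X_q)\xrightarrow{(1\wedge\pi)_*}T_q(M)\to0,
\end{equation}
where $T_q(M)$ is the kernel of $\ser q(x)$ on $M\otimes Q_*$. This is the reduced form of \eqref{Land}.

We will construct $Y_k$ as an $A_k$-module, by induction on $k$. The spectrum $Y_k\wedge X$ is the fibre of $\ser p(x)$ on $Y_k\wedge Q$. We will show that this self-map factors, up to homotopy, as a monic polynomial of degree $p^k-1$ followed by a series with constant term $v_k$. The polynomial is a split surjection with fibre $Y_k\wedge L_k$. The fibre of the series will be $Y_{k+1}$, and $Y_k\wedge X$ is the wedge of the two fibres.

\section{Preliminaries on level structures}\label{prelim}

A filtered graded ring is called \emph{complete} if it is complete and Hausdorff in each degree. Power series rings and their quotients are filtered by the order in all variables.

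\begin{lem}\label{domain}
Let $B$ be a complete filtered ring such that $\gr B$ is an integral domain.
\begin{enumerate}
\item[(a)] $B$ is an integral domain. If $g\in B$ has nonzero image $\bar g\in\gr^0B$, then $B/g$ is complete and $\gr(B/g)=(\gr B)/\bar g$.
\item[(b)] If $h\in B[[x]]$ vanishes at distinct elements $e_1,\dots,e_j$ of positive filtration, then $\prod_i(x-e_i)$ divides $h$.
\end{enumerate}
\end{lem}

\begin{proof}
The leading form of a product of nonzero elements is the product of their leading forms. So $B$ is a domain and $gB\cap F^dB=gF^dB$ for all $d$. Hence $gB$ is closed and has associated graded $\bar g\gr B$, which gives (a). For (b), completeness lets us write $h(x)=h(e_1)+(x-e_1)h_1(x)$. Since $B$ is a domain, $h_1$ vanishes at $e_2,\dots,e_j$, and we conclude by induction.
\end{proof}

Let $D$ be a complete quotient of $\pi_*A_k$ in which all $[p](x_i)$ vanish. For $a\in\F_p^k$ the element
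\[
e(a)=[a_1](x_1)+_F\dots+_F[a_k](x_k)\in D
\]
is then well defined, and it is a root of $[p](x)$. The next proposition is the version over $\MU$ of a construction in \cite{Dr,St}.

\begin{prop}\label{level}
There are finitely generated ideals $\fa_k\subset\pi_*A_k$, with quotients $D_k$, and series $g_k\in D_k[[x]]$, such that $D_0=\MU_*$, $D_{k+1}=D_k[[x_{k+1}]]/g_k(x_{k+1})$, and:
\begin{enumerate}
\item[(i)] $D_k$ is complete, $\gr D_k=(\MU_*/I_k)[x_1,\dots,x_k]$, and $[p](x_i)=0$ in $D_k$ for all $i$;
\item[(ii)] $\ser p(x)=f_k(x)g_k(x)$ in $D_k[[x]]$, where $f_k(x)=\prod_{0\neq a\in\F_p^k}(x-e(a))$;
\item[(iii)] the image of $g_k(0)$ in $\gr^0D_k=\MU_*/I_k$ is $v_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (i) is trivial for $k=0$; assume it for $k$. The class of $e(a)$ in $\gr^1D_k$ is $\sum a_ix_i$, so the $e(a)$ are distinct. Lemma \ref{domain}(b) gives $[p](x)=xf_k(x)g_k(x)$ for some $g_k$, which is (ii). Setting $x_1=\dots=x_k=0$ gives $[p](x)=x^{p^k}g_k(x)$ over $\MU_*/I_k$, which is (iii). Lemma \ref{domain}(a), applied to $D_k[[x_{k+1}]]$, together with (ii), now gives (i) for $k+1$. Since $\fa_k$ is finitely generated,
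\begin{equation}\label{quot}
\pi_*A_{k+1}/\fa_k\,\pi_*A_{k+1}=D_k[[x]].
\end{equation}
So $\fa_{k+1}$ is generated by $\fa_k$ and any lift of $g_k$.
\end{proof}

Let $A$ be a commutative ring spectrum and $Y$ an $A$-module. Multiplication defines a ring homomorphism from $\pi_*A$ to the graded homotopy classes of $A$-module self-maps of $Y$. We say that its kernel \emph{annihilates} $Y$. This is stronger than annihilating $\pi_*Y$. The following is standard; compare \cite[Chapter V]{EKMM}.

\begin{lem}\label{null}
If $\pi_*A$ is concentrated in even degrees and $g\in\pi_dA$ is not a zero divisor, then $g$ annihilates the cofibre $A/g$.
\end{lem}

\begin{proof}
The map $g:\Sigma^dA/g\to A/g$ vanishes on $\Sigma^dA$. It therefore factors through a map $\Sigma^{2d+1}A\to A/g$. This map is null, since $\pi_*(A/g)=(\pi_*A)/g$ is concentrated in even degrees.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

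For $\mathbf m=(m_1,\dots,m_k)$ put $z_{\mathbf m}=z_{m_1}\otimes\dots\otimes z_{m_k}$ and $|\mathbf m|=\sum m_i$. Let $\cF_dN^k$ be the $\MU_*$-span of the $z_{\mathbf m}$ with $|\mathbf m|\leq d$. This filtration is exhaustive and $\cF_{-1}N^k=0$. The ring $\pi_*A_k$ acts on $N^k$, with $x_i$ acting on the $i$-th factor, and each $x_i$ lowers the filtration.

Parts (iii) and (iv) of the next proposition are forms of \cite[Theorems 3.2 and 4.1]{JW}. They come out of the induction.

\begin{prop}\label{step}
There are $A_k$-modules $Y_k$, with $Y_0=\MU$, and $\MU$-module maps $\kappa_k:Y_k\wedge X\to Y_{k+1}$, such that for all $k\geq 0$:
\begin{enumerate}
\item[(i)] $\fa_k$ annihilates $Y_k$;
\item[(ii)] $\pi_*Y_k=N^k$ as $\pi_*A_k$-modules;
\item[(iii)] $\cF_dN^k/\cF_{d-1}N^k$ is free over $\MU_*/I_k$ on the $z_{\mathbf m}$ with $|\mathbf m|=d$;
\item[(iv)] $\pr_k$ induces an isomorphism $T_p(N^k)\to N^k\otimes(L_k)_*$;
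\item[(v)] the cross product $N^k\otimes N\to\pi_*(Y_k\wedge X)$ followed by $(\kappa_k)_*$ is the identity, and
\[
(\kappa_k,1\wedge\lambda_k):Y_k\wedge X\longrightarrow Y_{k+1}\vee(Y_k\wedge L_k)
\]
is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Properties (i)--(iii) hold for $k=0$. Assuming them for $k$, we prove (iv) and (v) for $k$, and (i)--(iii) for $k+1$.

\emph{Step 1: the factorization.} Consider the $A_{k+1}$-module $Z=Y_k\wedge_{A_k}Q_k$. Projection to the last factor of $(\CP^\infty)^{k+1}$ gives maps $A_1\to A_{k+1}$ and $Q\to Q_k$. The induced map $A_k\wedge Q\to Q_k$ is an equivalence, since both sides are free over $A_k$ on the $x^{-m}$. Thus $Z\simeq Y_k\wedge Q$, compatibly with multiplication by $\ser p(x)$. In particular $Z_*=\pi_*Z=N^k\otimes Q_*$, and by \eqref{gysin} the fibre of $\ser p(x)$ on $Z$ is $Y_k\wedge X$.

By (i), the ideal $\fa_k\,\pi_*A_{k+1}$ annihilates $Z$. By \eqref{quot} the ring $D_k[[x]]$ therefore acts on $Z$ in the homotopy category. Proposition \ref{level}(ii) now gives a homotopy commutative square
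\begin{equation}\label{square}
\begin{CD}
Z@>{\ser p(x)}>>Z\\
@V{f_k}VV @|\\
\Sigma^{2p^k-2}Z@>{g_k}>>Z.
\end{CD}
\end{equation}

\emph{Step 2: the polynomial $f_k$.} We claim that
\[
(\pr_k,f_k):Z_*\longrightarrow\big(N^k\otimes(L_k)_*\big)\oplus\Sigma^{2p^k-2}Z_*
\]
is bijective. Filter both sides by the filtration of the factor $N^k$. All coefficients of $f_k$ except the leading one lie in $(x_1,\dots,x_k)$ and so lower this filtration. On the associated graded the map is therefore $(\pr_k,x^{p^k-1})$. This is bijective, because $x^{p^k-1}$ is surjective on $Q_*$ with kernel $(L_k)_*$. The claim follows. So $f_k$ is surjective on $Z_*$, and $\pr_k$ maps its kernel isomorphically onto $N^k\otimes(L_k)_*$.

\emph{Step 3: the series $g_k$.} Now filter $Z_*$ by giving $z_{\mathbf m}x^{-l-1}$ filtration $|\mathbf m|+l$. By (iii), the associated graded is free over $\MU_*/I_k$ on these elements. All of $x_1,\dots,x_k,x$ lower the filtration, so $g_k$ acts on the associated graded as multiplication by $v_k$, which is injective. Hence $g_k$ is injective on $Z_*$, and the associated graded of its cokernel is free over $\MU_*/I_{k+1}$ on the same elements.

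Steps 2 and 3 show that on $Z_*$
\[
\ker\ser p(x)=\ker f_k,\qquad \operatorname{im}\ser p(x)=\operatorname{im}g_k .
\]
The first equality proves (iv). The second identifies $\Sigma^{-1}Z_*/g_kZ_*$ with $N^k\otimes N$, and so proves (iii) for $k+1$.

\emph{Step 4: the module $Y_{k+1}$.} Choose a lift $\tilde g_k\in\pi_*A_{k+1}$ of $g_k$ and put
\[
Y_{k+1}=\Sigma^{-1}Z\wedge_{A_{k+1}}(A_{k+1}/\tilde g_k).
\]
This is the fibre of the bottom row of \eqref{square}, so $\pi_*Y_{k+1}=N^{k+1}$ by Step 3. The ideal $\fa_k$ annihilates $Y_{k+1}$ through the first smash factor. Since $\tilde g_k$ is a nonzero element of the domain $\pi_*A_{k+1}$, Lemma \ref{null} shows that it annihilates $Y_{k+1}$ through the second. This proves (i) and (ii) for $k+1$.

Let $\kappa_k$ be a map of fibres completing \eqref{square} to a map of fibre sequences. Consider the sequence \eqref{kun} for $W=Y_k$ and $q=p$. Its first term is the desuspended cokernel of $\ser p(x)$. Since the right vertical map in \eqref{square} is the identity, $(\kappa_k)_*$ restricts on this term to the identification of Step 3. (Any sign is absorbed into that identification.) The map $(1\wedge\lambda_k)_*$ vanishes on the first term, and by (iv) it induces an isomorphism on the third. Hence $(\kappa_k,1\wedge\lambda_k)$ is an isomorphism on homotopy groups, which proves (v).
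\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\psi_0={\rm id}$ and $\psi_{k+1}=\kappa_k\circ(\psi_k\wedge1)$. Part (a) follows by induction from the first statement of Proposition \ref{step}(v). The map $\Gamma_{n+1}$ is $\Gamma_n\wedge1$ followed by the wedge, over all $S\subset\{1,\dots,n\}$, of the equivalences $(\kappa_{|S|},1\wedge\lambda_{|S|})$ smashed with $L_S$. So (b) follows by induction as well.
\end{proof}

One may use the classes $[\CP^m]$ in place of the $\beta_m$ to define $\pr_k$. This composes $\pr_k$ with multiplication by a unit of $\MU_*[[x]]$, and so does not affect (iv) or (v). Note also that (iii) with $d=0$ and the injectivity of $\Phi_n$ show that the toral class $\Phi_n(z_0\otimes\dots\otimes z_0)$ has annihilator $I_n$. This is the Conner-Floyd conjecture, proved in \cite{RW,Mi}.

\begin{proof}[Proof of Theorem \ref{split}]
It suffices to split \eqref{kun} for $W=\MU\wedge(BV_n)_+$. This sequence is natural and additive in $W$, so by Theorem \ref{main} we may take $W=Y_k$. Then $N^k\otimes N_q$ lies in degrees congruent to $k+1$ modulo $2$, and $T_q(N^k)$ lies in degrees congruent to $k$. The decomposition into even and odd degrees is a splitting.
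\end{proof}

\begin{proof}[Proof of Corollary \ref{chain}]
We have chain maps $C\to N$ and $C\to(L_k)_*$ to complexes with zero differential: the augmentation, and $\pr_k$ on the even generators. By Proposition \ref{step}(iv) they induce a quasi-isomorphism
\[
N^k\otimes C\to N^{k+1}\oplus\big(N^k\otimes(L_k)_*\big).
\]
Tensoring with $C$ preserves quasi-isomorphisms. By induction $H_*(C^{\otimes n})$ is therefore the right hand side of Corollary \ref{modules}.
\end{proof}

\section{Calculations with lens spaces}

We prove Theorem \ref{generated} and Proposition \ref{comodule}. The use of a Vandermonde determinant in the next lemma is taken from \cite[Section 5]{Ha1}, where it is applied in ordinary cohomology.

\begin{lem}\label{vander}
For $k\geq1$ the map
\[
\bigoplus_{0\neq a\in\F_p^k}N^k\to N^k\otimes(L_k)_*,\qquad(w_a)\mapsto\sum_a\sum_{0<m<p^k}e(a)^mw_a\otimes\beta_m,
\]
is surjective.
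\end{lem}

\begin{proof}
The map is given by a square matrix over $D_k$. Up to sign, its determinant is the product of the elements $e(a)-e(b)$ over all unordered pairs $a\neq b$ in $\F_p^k$. Each factor has a nonzero linear term $\ell\in\F_p[x_1,\dots,x_k]$. By Proposition \ref{step}(iii), the map it induces from $\cF_{d+1}/\cF_d$ to $\cF_d/\cF_{d-1}$ is the dual of multiplication by $\ell$, tensored over $\F_p$ with $\MU_*/I_k$. This is surjective. By induction on $d$, each factor acts surjectively on $N^k$. So does the determinant, and the adjugate matrix gives the claim.
\end{proof}

Suppose $M$ is a direct sum of suspensions of modules $N^j$, $j\geq0$. Let $M^{\geq k}$ be the sum of those with $j\geq k$. By Proposition \ref{step}(iii), the element $v_{k-1}$ is locally nilpotent on $N^j$ for $j\geq k$ and injective on $N^j$ for $j<k$. So for $k\geq1$ the submodule $M^{\geq k}$ is the $v_{k-1}$-power torsion of $M$, and it is preserved by all module maps.

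\begin{proof}[Proof of Theorem \ref{generated}]
Put $M_n=\MU_*(BV_n)$, and regard $\Phi_j$ as a map to $M_j$. Its image is spanned by products of $j$ lens spaces. Let $P_n^k\subset M_n^{\geq k}$ be the span of the classes $\phi_*\Phi_j(w)$, where $j\geq k$, $w\in N^j$ and $\phi:V_j\to V_n$. We show by induction on $n$ that $P_n^k=M_n^{\geq k}$ for all $k$. The case $k=0$ is the theorem, and the case $n=0$ is trivial.

Put $M=M_{n-1}$ and consider the K\"unneth sequence
\[
0\to M\oplus(M\otimes N)\to M_n\xrightarrow{\ \rho\ }T_p(M)\to0 .
\]
The intersection of $M_n^{\geq k}$ with the first term is $M^{\geq k}\oplus(M^{\geq k-1}\otimes N)$. It lies in $P_n^k$ by induction. Moreover $\rho(M_n^{\geq k})\subset T_p(M^{\geq k})$. So it suffices to prove $\rho(P_n^k)=T_p(M^{\geq k})$, which we do by descending induction on $k$. The module $T_p(M^{\geq k})$ vanishes for $k\geq n$.

Let $\overline M=M^{\geq k}/M^{\geq k+1}$. By Proposition \ref{step}(iv), the map $\pr_k$ induces
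\[
T_p(M^{\geq k})/T_p(M^{\geq k+1})=T_p(\overline M)\cong\overline M\otimes(L_k)_* .
\]
We must show that $P_n^k$ maps onto this module. For $k=0$ it is zero. For $k\geq 1$, the induction on $n$ shows that $\overline M$ is spanned by the images of the maps $\phi_*\Phi_k$ with $\phi:V_k\to V_{n-1}$. View $a\in\F_p^k$ as a homomorphism $V_k\to\Z/p$. Its line bundle has Euler class $e(a)$, so the homomorphism $(\phi,a):V_k\to V_n$ satisfies
\[
\rho\big((\phi,a)_*\Phi_k(w)\big)=\sum_{m\geq1}\phi_*\Phi_k\big(e(a)^mw\big)\otimes\beta_m .
\]
By Lemma \ref{vander} these classes span $\overline M\otimes(L_k)_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comodule}]
We elaborate on the example at the end of \cite[Section 6]{Ha1}. Let $s$ be the Landweber-Novikov operation which replaces a singular manifold by a submanifold dual to its first Chern class. The group $\pi_nX^{\wedge n}\cong\Z/2$ is generated by the toral class $\tau$. It is detected by $t_1\cdots t_n$, where the $t_i$ generate $H^1(BV_n;\F_2)$. For an $(n+2)$-manifold $W$ over $BV_n$ we therefore have, in $\pi_*X^{\wedge n}$,
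\[
s[W]=\big\langle w_2(W)\,t_1\cdots t_n,[W]\big\rangle\,\tau .
\]
In degree $n+2$ the image of $\Phi_n$ is spanned by $\CP^1\times T^n$ and the permutations of $\RP^3\times T^{n-1}$. These manifolds have $w_2=0$, so $s$ vanishes on that image.

Let $\zeta$ be the class of $\RP^5\times T^{n-3}$, with $\RP^5$ mapped diagonally to the first three factors. Since $w_2(\RP^5)\neq0$, we have $s\zeta=\tau$. A comodule retraction $\Psi$ would give $\tau=\Phi_n\Psi s\zeta=s\Phi_n\Psi\zeta=0$, a contradiction.
\end{proof}

\section{Abelian groups that are not elementary}

\begin{proof}[Proof of Theorem \ref{limits}(a)]
Cyclic groups are covered by \eqref{gysin}, and elementary abelian groups by Theorem \ref{generated}. For the oriented versions see \cite{CF} and \cite[Theorem 1.2]{Ha1}. Generation passes to direct factors of $G$. So it remains to disprove it for
\[
G=\Z/p^r\times\Z/p^s,\qquad r\geq s\geq1,\quad r\geq2 .
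\]
Let $x$ and $y$ be the Euler classes of the two factors, and put $j=\min(r,s+1)\geq2$. We construct a bordism class and a cohomology class that separates it from the lens spaces.

\emph{The bordism class.} There are $p^{j-1}$ elements $b\in p\Z/p^r$ with $p^sb=0$. Since $p$ is odd we have $p^{j-1}\geq j+1$, so we may choose $j$ distinct nonzero ones $b_1,\dots,b_j$. Let
\[
D=\MU_*[[x]]\big/\ser p\big([p^{r-1}](x)\big).
\]
By Lemma \ref{domain}(a) this ring is complete with $\gr D=(\MU_*/p)[x]$. In $D$ we have $[p^r](x)=0$, and we claim that $[p^{r-1}](x)\neq0$. Otherwise $p=\ser p(0)$ would vanish in $D$. Comparing constant terms, $p$ would be a unit multiple of $\ser p([p^{r-1}](x))$ in $\MU_*[[x]]$. Then $[p^r](x)$ would be divisible by $p$, contrary to \eqref{pseries}.

Hence the $e_i=[b_i](x)$ are distinct nonzero roots of $[p^s](y)$ in $D$. By Lemma \ref{domain}(b), the product $\prod_i(y-e_i)$ divides $\ser{p^s}(y)$ in $D[[y]]$.

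The element $w=[p^{r-1}](x)\,z_{pj}\in N_{p^r}$ is killed by $\ser p([p^{r-1}](x))$, so it generates a $D$-module. With $h_m$ the complete symmetric polynomial of degree $m$, form the finite sum
\[
\eta=\sum_{m\geq0}h_m(e_1,\dots,e_j)\,w\,y^{-j-m}\in N_{p^r}\otimes Q_* .
\]
This is the expansion of $w/\prod_i(y-e_i)$ in negative powers of $y$. It is killed by $\prod_i(y-e_i)$, and hence by $\ser{p^s}(y)$. By \eqref{kun}, there is a class $\tilde\eta\in\MU_{2j(p+1)-1}(BG)$ which maps to $\eta$ in the bordism of $B\Z/p^r\wedge\CP^\infty$.

In ordinary homology $w$ becomes $p^{r-1}c$, where $c$ generates $H_{2pj-1}(B\Z/p^r;\Z)$. Each $e_i$ becomes $b_ix$, which kills $p^{r-1}c$ because $p$ divides $b_i$. So $\eta$ becomes $p^{r-1}c\times[\CP^j]$.

\emph{The cohomology class.} Let $\sigma\in H^1(B\Z/p^r;\Q/\Z)$ have Bockstein $x$, and put
\[
\omega=\sigma\,x^{j-1}y^j(x^{p-1}-y^{p-1})^j\in H^{2j(p+1)-1}(BG;\Q/\Z).
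\]
This class is pulled back from $B\Z/p^r\wedge\CP^\infty$, and its coefficient of $y^j$ is $\sigma x^{pj-1}$. Its value on $\tilde\eta$ therefore has order $p$.

The class $\omega$ vanishes on every multiple of a bordism class by a coefficient of positive degree. On a product of at least two lens spaces it pulls back to a sum of terms, each having even degree in all factors but one. So it vanishes there too.

It remains to show that $\omega$ restricts to zero on each cyclic subgroup, say of order $p^t$. There $x$ and $y$ restrict to multiples $\mu\xi$ and $\nu\xi$ of a generator $\xi$ in degree $2$. The Bockstein is injective on $\Q/\Z$-cohomology in positive degrees, and it sends $\omega$ to $(x^py-xy^p)^j$. So we need
\[
p^t\mid(\mu^p\nu-\mu\nu^p)^j .
\]
For $t\leq j$ this follows from Fermat's little theorem. If $t>j$, then $j=s+1$, and $p^{t-s}$ divides $\nu$ because $p^sy=0$. The claim then follows from $j(t-s)-t=s(t-s-1)\geq0$.

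Thus neither $\tilde\eta$ nor its underlying oriented class lies in the submodule generated by the generalized products of lens spaces.
\end{proof}

The argument also applies to $p=2$ when $j\geq3$, for example to $\Z/8\times\Z/4$. For $G=(\Z/p^r)^n$, Hanke \cite{Ha2} represents homology classes of manifolds by generalized products of lens spaces modulo classes divisible by $p$. The class $\tilde\eta$ shows that this error term is needed.

For part (b) we use the following divisibility property, for $0\leq l\leq c$:
\begin{equation}\label{div}
\text{the coefficient of $x^i$ in $[p^c](x)$ is divisible by $p^{c-l}$ if $i<p^{l+1}$.}
\end{equation}
Indeed, $[p](x)\in(px,x^p)$ by \eqref{pseries}. Induction on $c$ then gives $[p^c](x)\in(p^cx,p^{c-1}x^p,\dots,x^{p^c})$.

\begin{proof}[Proof of Theorem \ref{limits}(b)]
It suffices to show that \eqref{kun} does not split for $W=X_p\wedge X_{p^7}$ and $q=p^4$, since this sequence is a direct summand of \eqref{Land}. We find an element of the third term which is killed by $v_1^{3p+4}$, although none of its preimages is.

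Let $t,x,y$ be the Euler classes of $\Z/p$, $\Z/p^7$, $\Z/p^4$. On $B=N\otimes Q_*\otimes Q_*$ consider the commuting operators $\partial_1=\ser{p^7}(x)$ and $\partial_2=\ser{p^4}(y)$. By \eqref{gysin}, the spectrum $W\wedge X_{p^4}$ is the total fibre of the corresponding square of self-maps of $X\wedge Q\wedge Q$. The spectral sequence of this square has three columns and begins with the Koszul complex of $(\partial_1,\partial_2)$ on $B$. Since $B$ lies in odd degrees, only the middle column contributes to even degrees, and no higher differential involves that column. Thus, with a shift of degree by one,
\[
\pi_{\rm even}(W\wedge X_{p^4})=\{(a,b)\in B^2\mid\partial_2a=\partial_1b\}\big/\{(\partial_1c,\partial_2c)\mid c\in B\}.
\]
By naturality, the surjection in \eqref{kun} sends $(a,b)$, up to sign, to the class $[a]\in B/\partial_1B$.

By \eqref{pseries}, the relation $\ser p(t)=0$ on $N$ can be written $p=t^{p-1}u(t)$, where $u(0)=-v_1$. Put
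\[
a_0=z_{3(p-1)}\,x^{-1}y^{-1},\qquad d_0=|a_0|=5+6(p-1).
\]
An element of $B$ of degree $5+2l$ is killed by all monomials of degree greater than $l$ in $t,x,y$. In particular $p^4B_{d_0}=0$. So $\partial_2a_0=p^4a_0=0$, and $[a_0]$ lies in the third term of \eqref{kun}.

\emph{The class $[a_0]$ is killed by $v_1^{3p+4}$.} We have $v_1\equiv-u(t)$ modulo $t$, and $t^{3(p-1)+1}$ kills $z_{3(p-1)}$. Since $3p+4=7+3(p-1)$, the binomial theorem gives $v_1^{3p+4}z_{3(p-1)}\in u^7N$. As $t$ is surjective on $N$, we have $u^7N=p^7N$. On $N\,x^{-1}y^{-1}$ the operator $\partial_1$ is multiplication by $p^7$. Hence $v_1^{3p+4}a_0\in\partial_1B$.

\emph{No preimage of $[a_0]$ is killed by $v_1^{3p+4}$.} The element $v_1^{3p+4}a_0$ has degree $d_1=5+2(3p+7)(p-1)$. In degrees at most $d_1$, only the terms of $\partial_1$ and $\partial_2$ of order at most $(3p+7)(p-1)$ act nontrivially. Since $(3p+7)(p-1)+1<p^4$ for every prime, \eqref{div} shows that these terms are divisible by $p$. Dividing them by $p$ gives polynomials $\partial_1'$ and $\partial_2'$ with $\partial_i=p\,\partial_i'$ in degrees at most $d_1$. The $\MU_*$-linear map
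\[
\theta:B^2\to B,\qquad\theta(a,b)=\partial_2'a-\partial_1'b,
\]
then vanishes on all pairs $(\partial_1c,\partial_2c)$ of degree at most $d_1$.

Every homogeneous preimage of $[a_0]$ is represented, up to sign, by a pair $(a_0,b)$ with $b\in B_{d_0}$. Only terms of order at most $3(p-1)$ act on $b$. Since $3(p-1)+1<p^3$, \eqref{div} shows that these terms of $\partial_1'$ are divisible by $p^4$. So $\partial_1'b=0$, and
\[
\theta(a_0,b)=p^3a_0=-v_1^3\,z_0\,x^{-1}y^{-1}.
\]
By Proposition \ref{step}(iii), no power of $v_1$ kills $z_0$. Hence $\theta\big(v_1^{3p+4}(a_0,b)\big)\neq0$, and $v_1^{3p+4}(a_0,b)$ represents a nonzero class. So \eqref{kun} has no $\MU_*$-linear section.

Finally, let $p$ be odd. After localization at $p$, both complex and oriented bordism arise from Brown-Peterson homology by extending scalars to a polynomial ring over $\BP_*$. A short exact sequence splits if and only if it splits after such an extension. So the oriented sequence does not split either.
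\end{proof}

Two questions remain open here. We have not classified the abelian $2$-groups whose complex bordism is generated by generalized products of lens spaces. We also do not know whether the chain model of Corollary \ref{chain}, formed from the resolutions \eqref{gysin} of the cyclic factors, computes $\MU_*(BG)$ for every finite abelian group $G$. Theorem \ref{limits} does not rule this out.

\end{document}
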